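\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{num}[thm]{}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\SH}{SH}
\DeclareMathOperator{\GW}{GW}
\DeclareMathOperator{\W}{W}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\spz}{sp}
\DeclareMathOperator{\lt}{lt}
\DeclareMathOperator{\diag}{diag}
\newcommand{\TN}{\mathrm{TN}}
\newcommand{\un}{\mathbf 1}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\TT}{\mathbb T}
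\newcommand{\Aff}{\mathbf A}
\newcommand{\PP}{\mathbf P}
\newcommand{\GG}{\mathbf G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\HH}{\mathrm H}
\newcommand{\HZ}{\mathrm H\mathbb Z}
\newcommand{\KK}{\mathsf K}
\newcommand{\KMW}{\mathrm K^{MW}}
\newcommand{\qf}[1]{\langle #1\rangle}

\title{Motivic plumbing without orientations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the stable motivic link of a proper normal crossing divisor on a smooth surface, over any field and with no orientability assumption. The quadratic plumbing formula of Dubouloz, D\'eglise and {\O}stv{\ae}r turns out to hold for every such divisor over an algebraically closed field. Over an arbitrary field there is an obstruction, the canonical class of the link modulo $2$. It vanishes exactly when the link is self-dual, and for configurations of projective lines it is the only obstruction. For these configurations we present the link by an explicit matrix over Milnor--Witt K-theory, whether or not the obstruction vanishes. The link of a tree of projective lines is a sum of spheres and Moore spectra, and the cokernel of the intersection matrix is a complete invariant. Finally we determine, over any field, all divisors whose link is that of a smooth point.
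\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Context and motivation}
Mumford \cite{Mum} built the link of a normal complex surface singularity by plumbing circle bundles over the curves of a resolution. Dubouloz, D\'eglise and {\O}stv{\ae}r \cite{DDO} brought this construction to the stable motivic homotopy category $\SH(k)$ of a field. To a proper normal crossing divisor $D=\bigcup_{i\in I}D_i$ on a smooth surface $X$ they attach the \emph{punctured tubular neighborhood}
\[
\TN=\TN^\times_k(X,D)=\fib\big(\beta\colon\Pi(D)\to\Pi(X/X-D)\big),
\]
which we also call the \emph{link}. It is the stable motivic link of a singular point when $D$ is the exceptional divisor of a resolution, and the stable homotopy type at infinity of $X-D$ when $X$ is proper.

Their plumbing theorem \cite[Theorem 5.3.3]{DDO} reads as follows. Suppose that each $D_i$ has a rational point $x_i$ lying on no other component, and put $\cD=D-\{x_i\}_{i\in I}$. If the line bundle $\omega_X|_D$ and all the $\omega_{D_i}$ are squares, then
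\begin{equation}\label{eq:mumford}
\TN\simeq\fib\Big(\begin{pmatrix}a&b'\\ b&\mu\end{pmatrix}\colon
\Pi(\cD)\oplus\un(1)[2]^{\oplus I}\longrightarrow\Pi(\cD)^\vee(2)[4]\oplus\un(1)[2]^{\oplus I}\Big),
\end{equation}
where $\mu$ is a matrix over $\GW(k)$ lifting the intersection matrix $A=(D_i\cdot D_j)$. We call an isomorphism of this shape a \emph{Mumford presentation}. The hypotheses force every $D_i^2$ to be even. They exclude the cone over the twisted cubic, and they are destroyed by blowing up a point of $D$, although the link does not change. This paper determines what happens without them.

We first prove a gluing formula that needs neither orientations nor rational points. Theorem \ref{thm:glue} gives a cofiber sequence
\[
\bigoplus_{x\text{ node}}\Pi(\TT_x)\longrightarrow\bigoplus_{i\in I}\Pi(N_i^\circ)\longrightarrow\TN .
\]
Here $N_i^\circ$ is the punctured normal bundle of $D_i$ away from the nodes, $\TT_x$ is a two-dimensional torus, and the first map is computed by taking leading terms of functions. When $D$ consists of projective lines meeting in rational points, Theorem \ref{thm:matrix} turns this into a matrix over $\KMW_*(k)$ with all entries given in closed form, for any dual graph and any self-intersections.

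Next we identify the orientation condition that matters. Call the link \emph{orientable} if $\omega_X(C)|_D$ is a square for some divisor $C$ supported on $D$. By Theorem \ref{thm:criterion},
\[
\text{the link is orientable}\iff\TN\simeq\TN^\vee(2)[3]\iff\un(2)[3]\text{ is a summand of }\TN,
\]
where the last equivalence assumes $D(k)\neq\emptyset$. Theorem \ref{thm:mumford} then shows that \eqref{eq:mumford} holds \emph{for every $(X,D)$ over an algebraically closed field}. Over any field, orientability of the link is necessary for \eqref{eq:mumford}, and it is sufficient for configurations of projective lines. The condition cannot be dropped: it fails for a pair of plane conics over $\mathbb Q$ (Example \ref{ex:conics}).

For trees of projective lines we obtain a classification. If $d_1,\dots,d_n\geq0$ are the invariant factors of $A$, Theorem \ref{thm:trees} gives, over any field,
\[
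\TN\simeq\un\oplus\bigoplus_{l}\big(\un/(d_l)_\epsilon\big)(1)[1]\oplus\un(2)[3],
\qquad d_\epsilon=\qf1+\qf{-1}+\qf1+\cdots\quad(d\text{ terms}),
\]
and two trees have isomorphic links if and only if the groups $\coker A$ are isomorphic. In \cite[Theorem 5.5.2]{DDO} the middle term is described, for even trees only, as the fiber of a matrix, which is then diagonalized in examples. Our theorem covers all rational surface singularities over an algebraically closed field, and it corrects the entry $D_{2m}$ of \cite[Table 1]{DDO}. Lastly, Theorem \ref{thm:sphere} holds over any field and allows any Galois action on $D$: one has $\TN\simeq\un\oplus\un(2)[3]$ if and only if $D$ is geometrically a unimodular tree of projective lines.

Two questions remain open. When $k$ is not algebraically closed and $D$ is not a configuration of projective lines, we do not know whether an orientable link always has a presentation of the exact shape \eqref{eq:mumford}; Proposition \ref{prop:top} gives a substitute. We also do not classify the links of non-split trees beyond Theorem \ref{thm:sphere}.

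Several ideas come from earlier work. Levine \cite{Lev} compared motivic punctured neighborhoods with punctured normal bundles and treated normal crossings by a Mayer--Vietoris procedure. Logarithmic versions of this picture appear in \cite{Shu,DPP}, and specialization by leading terms goes back to Deligne's tangential base points \cite{Del}. Theorem \ref{thm:glue} is a form of these ideas suited to computation. Theorem \ref{thm:criterion} is modeled on R\"ondigs' theorem that the top cell of a pointed curve splits off exactly when the curve has a theta characteristic \cite{Ron}; see \cite{Liu} for projective surfaces. Complexes with entries in Milnor--Witt K-theory are used in \cite{MS,LP} to compute cellular $\Aff^1$-homology. Comparing two Smith normal forms, as we do in Lemma \ref{lm:smith}, is suggested by the computations in \cite[\S5.5]{DDO}.

\subsection{Conventions and the motivic formalism}
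Throughout, $k$ is an arbitrary field with separable closure $k^s$. We use the six functors on $\SH$ \cite{Ay,CD}. For $q\colon Y\to\Spec k$ separated of finite type, put $\Pi(Y)=q_!q^!\un$ and $\HH(Y)=q_*\un$. These agree when $Y$ is finite \'etale. Put $G=\un(1)[1]$ and $T=G[1]$, with tensor powers $G^n$ and $T^n$. Thus $\un(2)[3]=G^2[1]$. We write $H^{*,*}$ for motivic cohomology, represented by $\HZ$.

In $\GW(k)$ set $\epsilon=-\qf{-1}$ and $h=1+\qf{-1}$. For $n\geq0$ set $n_\epsilon=\sum_{l=0}^{n-1}\qf{(-1)^l}$ and $(-n)_\epsilon=\epsilon\, n_\epsilon$. The Witt ring is $\W(k)=\GW(k)/h$, and $\GW(k)=\ZZ\times_{\FF_2}\W(k)$.

A \emph{log-pair} is a smooth separated $k$-surface $X$ with a connected reduced proper divisor $D=\bigcup_{i\in I}D_i$, such that the irreducible components $D_i$ are smooth over $k$, their double intersections are \'etale over $k$, and triple intersections are empty. We write $E$ for the set of nodes and $\Gamma$ for the dual graph. We call $D$ a \emph{rational configuration} if every $D_i$ is isomorphic to $\PP^1_k$ and every node is $k$-rational, and a \emph{rational tree} if moreover $\Gamma$ is a tree.

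We use the following known results. Over imperfect fields, (F1) follows by continuity from the prime field.
\begin{enumerate}
\item[(F1)] (Morel \cite{Mor1,Mor2}.) The object $G^n$ is connective, and its zeroth homotopy sheaf is the unramified sheaf $\mathbf K^{MW}_n$. Hence, for $Y$ smooth of dimension $d$, the group $\Hom(\Pi(Y),G^n[m])$ is zero if $m>d$ and is $H^d(Y,\mathbf K^{MW}_n)$ if $m=d$.
\item[(F2)] (\cite[Theorem 3.2.3]{DDO}.) There is a cofiber sequence $\bigoplus_{x\in E}\Pi(x)\to\bigoplus_i\Pi(D_i)\to\Pi(D)$ and a dual fiber sequence for $\HH(D)$. The same holds for open subsets of $D$, and with Thom twists.
\item[(F3)] (\cite{Ron}, \cite[Corollary 5.1.3]{DDO}.) On a connected, possibly singular, curve $Y$, the isomorphism class of a Thom object $\Th(v)\in\SH(Y)$ depends only on the rank of $v$ and the class of $\det v$ in $\Pic(Y)/2$. In particular, a smooth projective curve $Y$ with a theta characteristic and a rational point $y$ satisfies $\Pi(Y)\simeq\HH(Y)\otimes T\simeq\Pi(Y-y)\oplus T$.
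\item[(F4)] (\cite[Corollary 4.1.8]{DDO}.) The punctured tubular neighborhood of a closed subscheme is unchanged by a proper modification that is an isomorphism over its complement.
\end{enumerate}

\section{The algebra of the link}

\subsection{Symbols}
\begin{num}\label{num:symbols}
For a $k$-scheme $Y$ and $F\in\SH(Y)$, put $\KK_n(F)=\Hom(\un_Y,F\otimes G^n)$. We say that $F$ is \emph{free on} elements $a_l\in\KK_{n_l}(F)$ if they define an isomorphism $\bigoplus_lG^{-n_l}\to F$. Over $k$, a map between free objects is determined by the map of right $\KMW_*(k)$-modules that it induces on $\KK_*$. If $F$ is a commutative algebra, $\KK_*(F)$ is an $\epsilon$-commutative graded ring.

A unit $u$ on $Y$ has a symbol $[u]\in\KK_1(\un_Y)$, and we put $\qf u=1+\eta[u]$. The algebra $\HH(\GG^r)$ is free on the products of symbols of distinct coordinates, so $\KK_*(\HH(\GG^r))$ embeds in $\KMW_*(k(t_1,\dots,t_r))$. Pulling back from tori, we see that Morel's relations \cite[Chapter 3]{Mor2} hold for units on any $k$-scheme:
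\begin{equation}\label{eq:rel}
[uv]=[u]+\qf u[v],\qquad[u][u]=[u][-1],\qquad[u^n]=n_\epsilon[u],\qquad\qf{uv}=\qf u\qf v,\qquad\qf{u^2}=1 .
\end{equation}
If $\jmath$ is an open immersion, a unit on its source has a symbol in $\KK_1(\jmath_*\un)$, and hence in every restriction of $\jmath_*\un$.
\end{num}

\begin{lm}\label{lm:local}
Let $V$ be a smooth $k$-scheme.
\begin{enumerate}
\item Let $t\colon V\to\Aff^r$, $r\in\{1,2\}$, be smooth along $Z=t^{-1}(0)$, and let $\jmath$ be the inclusion of $\{t_1\cdots t_r\neq0\}$. Then the algebra $(\jmath_*\un)|_Z$ is the pullback of $\HH(\GG^r)$, compatibly with the symbols $[t_l]$.
\item Let $Z\subset V$ be a smooth divisor with complement $\jmath$ and punctured normal bundle $\pi\colon N^\times\to Z$. There is an isomorphism of algebras $(\jmath_*\un)|_Z\simeq\pi_*\un$. It takes the symbol of any local equation $t$ of $Z$ to the symbol of the induced fiber coordinate $\bar t$.
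\end{enumerate}
\end{lm}
\begin{proof}
(1) By smooth base change we may take $V=\Aff^r$, with structure map $q$. The restriction $q_*F\to0^*F$ is invertible when $F$ is the direct image of the unit of a coordinate subspace, by homotopy invariance. By purity and Zariski descent, $\jmath_*\un$ lies in the thick subcategory generated by Tate twists of such objects. Hence $0^*\jmath_*\un\simeq q_*\jmath_*\un=\HH(\GG^r)$.

(2) Let $\Psi_V=(\jmath_*\un)|_Z$. Define $\Psi_N$ in the same way for the zero section of the normal bundle, and $\widetilde\Psi$ for the divisor $Z\times\Aff^1$ in the deformation to the normal cone. Restriction to the fibers over $1$ and $0$, and to the zero section, gives maps of algebras over $Z$
\[
\Psi_V\longleftarrow\mathrm{pr}_*\widetilde\Psi\longrightarrow\Psi_N\longleftarrow\pi_*\un .
\]
Where $Z$ has an equation $t$, the divisor $Z\times\Aff^1$ has the equation $t/\lambda$, with $\lambda$ the deformation parameter. By (1) and homotopy invariance, the four algebras are then free on $1$ and on $[t]$, $[t/\lambda]$, $[\bar t]$, $[\bar t]$ respectively. The maps match these bases, so they are isomorphisms.
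\end{proof}

\subsection{Duality and motivic cohomology}
\begin{num}
Let $(X,D)$ be a log-pair, with inclusions $\iota\colon D\to X$ and $\jmath\colon U=X-D\to X$, and structure maps $q$ of $X$ and $p$ of $D$. Put
\[
\Psi=\iota^*\jmath_*\un_U,\qquad\cW=\Th(T_X|_D)\otimes T^{-2},\qquad P=\Pi(X/X-D)=p_*\cW\otimes T^2 .
\]
The object $\Psi$ is a commutative algebra in $\SH(D)$. Let $\mathcal K=q^!\un=\Th(T_X)$. Applying $p_*$ to the localization sequence $\iota^!\mathcal K\to\iota^*\mathcal K\to\iota^*\jmath_*\jmath^*\mathcal K$ gives a cofiber sequence
\begin{equation}\label{eq:basic}
\Pi(D)\xrightarrow{\ \beta\ }P\longrightarrow p_*(\Psi\otimes\cW)\otimes T^2,
\qquad\text{so that}\qquad\TN\simeq p_*(\Psi\otimes\cW)(2)[3].
\end{equation}
\end{num}

The next lemma is a form of the duality of \cite[\S4.2]{DDO}. We include a proof to fix the shift.

\begin{lm}\label{lm:dual}
The objects $\Pi(D)$, $P$ and $\TN$ are rigid, and $\TN^\vee\simeq p_*\Psi$.
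\end{lm}
\begin{proof}
Rigidity follows from (F2), since the $D_i$ and the nodes are smooth and proper. Let $\mathbb D=\underline{\Hom}(-,\mathcal K)$. For a smooth closed subscheme $\nu\colon Z\to X$ one has $\mathbb D\nu_*\Th(v)=\nu_*\Th(T_Z-v)$, so such objects are $\mathbb D$-reflexive. By (F2) and localization, $\jmath_!\un$ is reflexive too. Since $\mathbb D\jmath_!\un=\jmath_*\mathcal K_U$, we get $\mathbb D\jmath_*\mathcal K_U=\jmath_!\un$.

The dual of $\jmath_!\mathcal K_U\to\jmath_*\mathcal K_U$ is therefore a map $\jmath_!\un\to\jmath_*\un$ that is invertible over $U$. Its cofiber is $\iota_*\Psi$. Now use $\TN=q_!\fib(\jmath_!\mathcal K_U\to\jmath_*\mathcal K_U)$ and $\underline{\Hom}(q_!-,\un)=q_*\mathbb D$.
\end{proof}

\begin{lm}\label{lm:coh}
\begin{enumerate}
\item One has $H^{0,0}(\TN)=\ZZ$ and $H^{2,1}(P)=\ZZ^I$. There are exact sequences
\begin{gather*}
\ZZ^I\to H^{2,1}(\Pi(D))\to H^{2,1}(\TN)\to0,\\
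\bigoplus_i\cO(D_i)^\times\to\bigoplus_{x\in E}\kappa(x)^\times\to H^{2,1}(\Pi(D))\to\bigoplus_i\Pic(D_i)\to0,
\end{gather*}
in which the $j$-th basis vector of $\ZZ^I$ goes to $(\cO(D_j)|_{D_i})_i$. In particular $H^{2,1}(\TN)\cong\coker A$ for a rational tree.
\item Restriction to any generic point of $D$ gives an isomorphism $\Hom(\un,\HZ\otimes p_*(\Psi\otimes\cW))\cong\ZZ$.
\end{enumerate}
\end{lm}
\begin{proof}
(1) The groups $H^{n,0}(P)=H^n_D(X,\ZZ)$ vanish. The group $H^{n,1}(P)=H^{n-1}_D(X,\GG)$ is free on the classes of the $D_j$ for $n=2$, and is zero otherwise. Apply \eqref{eq:basic} and (F2).

(2) For $Y$ smooth and proper of dimension at most $1$, the groups $\Hom(T^2[m],\HZ\otimes\Pi(Y))$ are motivic cohomology groups of $Y$ of negative weight, so they vanish. By (F2) and \eqref{eq:basic}, the group in question is $\Hom(\un,\HZ\otimes p_*\cW)$. By (F2) and the Thom isomorphism this is $\ker(\ZZ^I\to\ZZ^E)=\ZZ$. At a generic point $\Psi\otimes\cW\simeq\un\oplus G^{-1}$, and the second summand contributes nothing.
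\end{proof}

\section{Motivic plumbing}

\subsection{Gluing punctured normal bundles along tori}
\begin{num}\label{num:glue}
Fix a finite set $S\supset E$ of closed points of $D$ whose residue fields are separable over $k$. Let $D_i^\circ=D_i-S$, with generic point $\xi_i$, and let $N_i^\circ$ be the punctured normal bundle over $D_i^\circ$.

For $x\in S\cap D_i$ choose local parameters $y,z$ of $X$ at $x$, where $y$ is an equation of $D_i$. If $x$ is a node, take $z$ to be an equation of the other branch, and use the same pair with roles exchanged for that branch. Put $\TT_x=\Spec\kappa(x)[y^{\pm1},z^{\pm1}]$. Over $\kappa(x)$, the algebra $\HH(\TT_x)$ is free on $1,[y],[z],[y][z]$. Let $\overline\HH(\TT_x)$ be its quotient by the summand on $1,[y]$.

A unit $g$ on the generic fiber of $N_i^\circ$ can be written uniquely as $c\,\bar y^mz^n$ with $c\in\cO_{D_i,x}^\times$. Its \emph{leading term} at $x$ is the unit $\lt_x(g)=c(x)y^mz^n$ on $\TT_x$.
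\end{num}

\begin{thm}\label{thm:glue}
Let $(X,D)$ be any log-pair. There are maps of commutative algebras $\spz_{i,x}\colon\HH(N_i^\circ)\to\HH(\TT_x)$, for $x\in S\cap D_i$, with the following properties.
\begin{enumerate}
\item On $\KK_*$, the map $\spz_{i,x}$ factors through a ring homomorphism $\KK_*(\xi_i^*\Psi)\to\KK_*(\HH(\TT_x))$ sending $[g]$ to $[\lt_x(g)]$.
\item The dual $\TN^\vee$ is the fiber of the map
\[
d\colon\bigoplus_{i\in I}\HH(N_i^\circ)\longrightarrow\bigoplus_{x\in E}\HH(\TT_x)\oplus\bigoplus_{x\in S-E}\overline\HH(\TT_x)
\]
given by $\spz_{i,x}-\spz_{j,x}$ at a node $x\in D_i\cap D_j$, and by $\spz_{i,x}$ at any other point $x\in S\cap D_i$.
\end{enumerate}
In particular, for $S=E$ there is a cofiber sequence $\bigoplus_{x\in E}\Pi(\TT_x)\to\bigoplus_i\Pi(N_i^\circ)\to\TN$.
\end{thm}
\begin{proof}
Let $w_i\colon D_i^\circ\to D$ be the inclusion, and put $B_{i,x}=x^*w_{i*}w_i^*\Psi$. By Lemma \ref{lm:local}(1), $\Psi$ is free on $1,[y]$ over a punctured neighborhood of $x$ in $D_i$, and $x^*w_{i*}\un$ is free on $1,[z]$. Hence $B_{i,x}$ is free on $1,[y],[z],[y][z]$.

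Let $\Psi'$ be the algebra defined like $\Psi$ for the divisor $yz=0$ near $x$, so that $\Psi'=\Psi$ if $x$ is a node. It agrees with $\Psi$ on a punctured neighborhood of $x$ in $D_i$, which gives a map of algebras $x^*\Psi'\to B_{i,x}$. By Lemma \ref{lm:local}(1) the source is $\HH(\TT_x)$. The map matches the bases, so it is an isomorphism. Using Lemma \ref{lm:local}(2), define $\spz_{i,x}$ as the restriction
\[
\HH(N_i^\circ)\simeq p_*w_{i*}w_i^*\Psi\longrightarrow B_{i,x}\simeq\HH(\TT_x),
\]
where the last two objects are pushed forward to $k$.

(1) The algebra $B_{i,x}$ does not change when $D_i^\circ$ is shrunk, so the factorization follows from continuity. By \eqref{eq:rel} it suffices to check the formula for $g=\bar y$, $g=z$ and $g=c\in\cO_{D_i,x}^\times$. The first two cases hold by construction. In the third, $[c]$ comes from the unit object on a neighborhood of $x$ in $D_i$, and its restriction to $x$ is $[c(x)]$.

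(2) The cofiber of $\Psi\to\bigoplus_iw_{i*}w_i^*\Psi$ is supported on $S$. At a node, its stalk is the cofiber of the diagonal $\HH(\TT_x)\to B_{i,x}\oplus B_{j,x}$. At another point of $S$, it is the quotient of $B_{i,x}$ by $x^*\Psi$, which is free on $1,[y]$. Apply $p_*$ and Lemma \ref{lm:dual}. The last assertion follows by dualizing, since $\Pi(N_i^\circ)$ and $\Pi(\TT_x)$ are rigid by purity.
\end{proof}

\begin{lm}\label{lm:line}
Let $k'/k$ be finite separable. Let $V\subset\Aff^1_{k'}=\Spec k'[t]$ be the complement of finitely many closed points $a_l$, with separable residue fields $\kappa_l$ and uniformizers $z_l$. There is a split fiber sequence
\[
\HH(k')\to\HH(V)\xrightarrow{(\partial_l)}\bigoplus_l\HH(\kappa_l)\otimes G^{-1},
\]
where the residue $\partial_l$ is the coefficient of $[z_l]$ in the specialization at $a_l$. If all $a_l$ are $k'$-rational, then $\HH(V)$ is free over $k'$ on $1$ and the $[t-a_l]$.
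\end{lm}
\begin{proof}
The sequence comes from localization, homotopy invariance and Lemma \ref{lm:local}(1). Its connecting map vanishes by (F1). In the rational case, $\partial_l[t-a_{l'}]$ is a unit for $l=l'$ and is zero otherwise.
\end{proof}

\subsection{The plumbing matrix of a rational configuration}
\begin{num}
Let $D$ be a rational configuration and put $n_i=D_i^2$. In this subsection we assume, as in \cite{DDO}, that each $D_i$ has a rational point $x_i$ that is not a node. Choose a coordinate $t_i$ on $D_i$ with pole $x_i$, and a fiber coordinate $f_i$ on the normal bundle over $D_i-x_i$.

A \emph{flag} is a pair $e=(i,x)$ with $x$ a node on $D_i$. Put $i(e)=i$ and $a_e=t_i(x)$, and let $\bar e=(j,x)$ be the other flag at $x$. Choose the equations $y,z$ at $x$ so that they induce $f_i,f_j$ at $x$. Define $c_e\in k^\times$ by $\lt_x(t_i-a_e)=c_ez$. For a family $v=(v_e)$ in $\KMW_*(k)$ indexed by the flags, put
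\[
(\Lambda v)_e=[c_e]v_e+\sum_{e'\neq e,\ i(e')=i(e)}[a_e-a_{e'}]v_{e'},\qquad v_{(i)}=\sum_{i(e)=i}v_e .
\]
Select one flag at each node. Given families $(m_i)_{i\in I}$ and $(g_x)_{x\in E}$, set $g_e=g_x$ for the selected flag $e$ at $x$. Define the remaining $g_{\bar e}$, and then $v_e$ for all flags, by
\begin{equation}\label{eq:elim}
g_{\bar e}=\epsilon\qf{c_ec_{\bar e}}g_e,\qquad v_e=\qf{c_e}\big(m_{i(\bar e)}+(\Lambda g)_{\bar e}\big).
\end{equation}
\end{num}

\begin{thm}\label{thm:matrix}
The dual $\TN^\vee$ is the fiber of the map
\[
\un^{\oplus I}\oplus(G^{-1})^{\oplus I}\oplus(G^{-2})^{\oplus E}\longrightarrow\un^{\oplus E}\oplus(G^{-1})^{\oplus I}\oplus(G^{-2})^{\oplus I}
\]
whose effect on $\KK_*$ is $(u,m,g)\mapsto(\Phi,\Phi',\Phi'')$, where
\begin{align*}
\Phi_x&=u_{i(e)}-u_{i(\bar e)}+(\Lambda v)_e-(\Lambda v)_{\bar e}\qquad(e\text{ the selected flag at }x),\\
\Phi'_i&=(n_i)_\epsilon\,m_i+v_{(i)}+[(-1)^{n_i}]\,g_{(i)},\\
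\Phi''_i&=\eta\,(n_i)_\epsilon\,m_i+\qf{(-1)^{n_i}}\,g_{(i)} .
\end{align*}
\end{thm}
\begin{proof}
Apply Theorem \ref{thm:glue} with $S=E\cup\{x_i\}_i$. By Lemma \ref{lm:line}, $\HH(N_i^\circ)$ is free, and the general element of $\KK_*(\HH(N_i^\circ))$ is
\[
\alpha_i=u_i+\sum_{i(e)=i}[t_i-a_e]v_e+[f_i]\Big(m_i+\sum_{i(e)=i}[t_i-a_e]g_e\Big),
\]
where for the moment all coefficients are independent. For a flag $e=(i,x)$, the relation $[c_ez]=[c_e]+\qf{c_e}[z]$ gives
\[
\spz_{i,x}\alpha_i=\big(u_i+(\Lambda v)_e\big)+[z]\qf{c_e}v_e+[y]\big(m_i+(\Lambda g)_e\big)+[y][z]\qf{c_e}g_e .
\]
The formula for $\bar e$ has $y$ and $z$ exchanged, and $[z][y]=\epsilon[y][z]$. So the coefficient of $1$ in the difference is $\Phi_x$, and the vanishing of the other three coefficients is equivalent to \eqref{eq:elim}. As functions of the $v_e$ and the unselected $g_{\bar e}$, these other coefficients, taken over all nodes, form a triangular matrix with invertible diagonal. Canceling this block does not change the fiber of $d$, and it amounts to the substitution \eqref{eq:elim}.

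At $x_i$, choose parameters such that $z$ restricts to $1/t_i$ and $y$ induces $t_i^{-n_i}f_i$. This is possible because the conormal sheaf has degree $-n_i$. Put $t=z^{-1}$ and $n=n_i$. Then $\overline\HH(\TT_{x_i})$ is free on $[t]$ and $[y][t]$, and
\[
\spz_{i,x_i}\alpha_i=u_i+[t]v_{(i)}+\big([y]+n_\epsilon[t]+\eta\,n_\epsilon[y][t]\big)\big(m_i+[t]g_{(i)}\big).
\]
Since $[t][t]=[t][-1]$ and $n_\epsilon[-1]=[(-1)^n]$, the coefficients of $[t]$ and $[y][t]$ are $\Phi'_i$ and $\Phi''_i$.
\end{proof}

Note that $\eta\,n_\epsilon$ is $0$ for even $n$ and $\eta$ for odd $n$. Each curve of odd self-intersection thus contributes a Hopf map, a term that is absent in the setting of \cite{DDO}.

\section{Orientable links and Mumford presentations}

\subsection{Self-duality and the top cell}
\begin{df}
The link of a log-pair $(X,D)$ is \emph{orientable} if there is a divisor $C=\sum c_iD_i$ such that $\omega_X(C)|_D$ is a square in $\Pic(D)$.
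\end{df}

\begin{lm}\label{lm:auto}
The link is orientable if $k$ is algebraically closed, or if $D$ is a rational tree.
\end{lm}
\begin{proof}
The group $\Pic^0(D)$ is divisible in the first case and zero in the second. So $\Pic(D)/2=\FF_2^I$, and by adjunction $\omega_X|_D$ has class $(A_{ii})_i$. It remains to find a characteristic vector, by the classical argument. If $Av=0$ over $\FF_2$, then $\sum A_{ii}v_i=v^tAv=0$. As $A$ is symmetric, it follows that $(A_{ii})_i$ lies in the image of $A$ modulo $2$.
\end{proof}

For $o\in D(k)$, let $P_o=\Pi(X-o/X-D)$. It is the fiber of the restriction $P\to o^*\cW\otimes T^2\simeq T^2$.

\begin{prop}\label{prop:top}
If the link is orientable, then $\Psi\otimes\cW\simeq\Psi$ as $\Psi$-modules. If moreover $o\in D(k)$, then $\beta$ lifts to a map $\beta_o\colon\Pi(D)\to P_o$ such that
\[
\TN\simeq\fib(\beta_o)\oplus\un(2)[3].
\]
\end{prop}
\begin{proof}
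By (F3), $\cW$ is the restriction to $D$ of the invertible object $\mathcal V=\Th(\cO(C))\otimes T^{-1}$ of $\SH(X)$. Since $\mathcal V$ is trivial on $U$, we have $\jmath_*\un\otimes\mathcal V\simeq\jmath_*\jmath^*\mathcal V\simeq\jmath_*\un$ as $\jmath_*\un$-modules. This proves the first assertion.

By Lemma \ref{lm:local}(1), $o^*\Psi$ is $\HH(\GG)$ or $\HH(\GG^2)$. Evaluation at the unit point is a map of algebras $o^*\Psi\to\un$. It gives a map
\[
r\colon p_*(\Psi\otimes\cW)\to o^*\Psi\otimes o^*\cW\to o^*\cW\simeq\un
\]
extending the restriction $p_*\cW\to o^*\cW$. The map $r$ sends a generator of the $\Psi$-module $\Psi\otimes\cW$ to a unit of $\GW(k)$. Hence $r$ has a section, and $\TN\simeq\fib(r)(2)[3]\oplus\un(2)[3]$. Finally, taking fibers over $T^2$ in the last two terms of \eqref{eq:basic} gives a cofiber sequence $\Pi(D)\to P_o\to\fib(r)\otimes T^2$. Its first map is $\beta_o$.
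\end{proof}

\begin{thm}\label{thm:criterion}
For a log-pair over any field, consider the following conditions.
\begin{enumerate}
\item The link is orientable.
\item There is an isomorphism $\TN\simeq\TN^\vee(2)[3]$.
\item The object $\un(2)[3]$ is a direct summand of $\TN$.
\end{enumerate}
Then $(3)\Rightarrow(1)\Leftrightarrow(2)$. If $D$ has a rational point, all three are equivalent.
\end{thm}
\begin{proof}
The implications starting from (1) follow from Proposition \ref{prop:top}, \eqref{eq:basic} and Lemma \ref{lm:dual}.

Assume (2) or (3). Then $p_*(\Psi\otimes\cW)$ is isomorphic to $p_*\Psi$, or has $\un$ as a summand. The unit of $p_*\Psi$ in the first case, and the summand in the second, give an element $\sigma\in\KK_0(\Psi\otimes\cW)$ whose image generates the group $\ZZ$ of Lemma \ref{lm:coh}(2). We extract an orientation from the determinant of $\sigma$.

\emph{Generic points.} Let $F=k(D_i)$. At $\xi_i$ choose an equation $f$ of $D_i$ and a frame of $T_X$, with dual volume form $\varphi$. The frame trivializes $\cW$, so $\sigma$ gives an element $\sigma_i$ of
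\[
\KK_0(\xi_i^*\Psi)=\GW(F)\oplus[f]\,\KMW_{-1}(F)\subset\GW(F(f)).
\]
This ring is additively generated by the forms $\qf g$ with $g\in F^\times f^{\ZZ}$. The Hurewicz map to $\ZZ$ kills $\eta$, so it is the rank. Hence $\sigma_i$ has rank $\pm1$. Write its determinant, modulo squares, as $g_if^{c_i}$ with $g_i\in F^\times$ and $c_i\in\{0,1\}$.

A change of frame by $M\in\mathrm{GL}_2(F)$ multiplies $\sigma_i$ by $\qf{\det M}$. As the rank is odd, it multiplies $g_i$ by $\det M$ modulo squares. Replacing $f$ by $wf$ multiplies $g_i$ by $w^{-c_i}$. So $c_i$ is independent of the choices. Put $C=\sum c_iD_i$ and $\cL=\omega_X(C)|_D$. The same rules show that
\[
\theta_i=g_i\,f^{-c_i}\varphi
\]
is a rational section of $\cL|_{D_i}$ which, up to squares in $F^\times$, is independent of the choices.

\emph{Smooth points.} Let $x\in D_i$ be a closed point that is not a node. Choose $f$ and the frame on a neighborhood of $x$. There $\Psi$ is free on $1,[f]$, so $\sigma=\alpha+[f]\alpha'$ with $\alpha$ a section of the unit object. Setting $f=1$ shows that $g_i=\det\alpha$ modulo squares. By (F1) the form $\alpha$ is unramified at $x$. Hence $\theta_i$ has even order at $x$.

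\emph{Nodes.} Let $x\in D_i\cap D_j$. Use the equations $y,z$ and a frame defined near $x$. Both $\spz_{i,x}\sigma_i$ and $\spz_{j,x}\sigma_j$ equal the stalk $x^*\sigma$. By Theorem \ref{thm:glue}(1), applied to the generators $\qf g$, specialization acts on determinants by taking leading terms. Therefore
\[
\lt_x(g_i)\,y^{c_i}\equiv\lt_x(g_j)\,z^{c_j}\quad\text{modulo squares in }\kappa(x)^\times y^{\ZZ}z^{\ZZ}.
\]
Relative to the generator $y^{-c_i}z^{-c_j}\varphi$ of $\cL$, the sections $\theta_i$ and $\theta_j$ are the functions $g_iz^{c_j}$ and $g_jy^{c_i}$. So both have even order at $x$, and their leading coefficients agree modulo squares.

By weak approximation, we can multiply each $\theta_i$ by a square so that at every node the two sections are regular, nonzero and equal. They then glue to a rational section of $\cL$ whose divisor is supported on the smooth locus of $D$ and has even coefficients. Thus $\cL$ is a square.
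\end{proof}

\subsection{Existence of Mumford presentations}
We use the points $x_i$ and the curve $\cD=D-\{x_i\}_i$ of the introduction. For a rational configuration, (F2) gives $\Pi(\cD)\simeq\un\oplus\un[1]^{\oplus b_1(\Gamma)}$. We take this as the definition of $\Pi(\cD)$ if $k$ is too small for the $x_i$ to exist.

\begin{lm}\label{lm:cells}
Suppose that $D$ is a rational configuration or that $k$ is algebraically closed. Let $o\in D(k)$ be distinct from the $x_i$. Then
\[
\Pi(D)\simeq\Pi(\cD)\oplus T^{\oplus I},\qquad P_o\oplus T^2\simeq\Pi(\cD)^\vee(2)[4]\oplus T^{\oplus I}.
\]
In the first formula the $i$-th copy of $T$ comes from a summand of $\Pi(D_i)$. In the second, $T^{\oplus I}$ is a summand of $P_o$.
\end{lm}
\begin{proof}
In both cases each $D_i$ has a theta characteristic. The first formula follows from (F2) and (F3). For rational configurations this uses only $\Pi(\PP^1)=\un\oplus T$ and $\Hom(\un,T)=0$.

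\emph{Rational configurations.} Order the components so that $o\in D_1$ and each later component meets an earlier one. Then $V_i=D_i-(\{o\}\cup D_1\cup\dots\cup D_{i-1})$ is an affine line minus $s_i$ rational points, and $\sum s_i=b_1(\Gamma)$. The object $P_o$ is the direct image with proper support of $\cW\otimes T^2$ on $D-o$, and $\cW$ is trivial on each $V_i$. Hence $P_o$ is an iterated extension of the objects
\[
\Pi(V_i)\otimes T\simeq G[1]\oplus G^2[1]^{\oplus s_i}.
\]
The extensions split by (F1). So $P_o\simeq T^{\oplus I}\oplus\un(2)[3]^{\oplus b_1(\Gamma)}$, as required.

\emph{Algebraically closed fields.} Let $Q=(p_*\cW)^\vee=p_*(\cW^{-1}\otimes p^!\un)$, the homotopy type of $D$ twisted by $\cW^{-1}$. Then $P_o\simeq(Q/o)^\vee\otimes T^2$, where $Q/o$ is the cofiber of $o_*\colon\un\to Q$. The group $\Pic(\cD)$ is a quotient of $\Pic^0(D)$, so it is divisible, and $\cW$ is trivial on $\cD$ by (F3). Purity at the $x_i$ gives a cofiber sequence
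\[
\Pi(\cD)/o\to Q/o\to T^{\oplus I}.
\]
Since $\Pi(\cD)\simeq\un\oplus\Pi(\cD)/o$, it suffices to split this sequence. We show that $\Hom(G,\Pi(\cD)/o)=0$.

By (F3) and (F1), $\Hom(G,\Pi(D_i))=\Hom(\Pi(D_i),\un[1])=H^1(D_i,\mathbf K_0^{MW})$. Here $\W(k)=\ZZ/2$, and the Gersten differential sends $\qf g$ to $\mathrm{div}(g)$ modulo $2$. So this group is $\Pic(D_i)/2=\ZZ/2$. Now $\un$ is a summand of $\Pi(D_i-x_i)$, which is a summand of $\Pi(D_i)$. Hence the structure map identifies $\Hom(G,\Pi(D_i-x_i))$ with $\Hom(G,\un)=\W(k)$. By (F1) and (F2),
\[
\Hom(G,\Pi(\cD))=\coker\big(\W(k)^{E}\to\W(k)^{I}\big)=\W(k),
\]
and all of it comes from the summand $\un$.
\end{proof}

\begin{thm}\label{thm:mumford}
\begin{enumerate}
\item Over an algebraically closed field, every log-pair has a Mumford presentation \eqref{eq:mumford}.
\item Over any field, a log-pair with a Mumford presentation has an orientable link.
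\item A rational configuration has a Mumford presentation if and only if its link is orientable. In particular every rational tree has one.
\end{enumerate}
\end{thm}
\begin{proof}
(2) Since $\un$ is a summand of $\Pi(\cD)$, the target in \eqref{eq:mumford} has a summand $T^2$. Every map from the source to $T^2$ vanishes by (F1) and (F2). So $\un(2)[3]$ is a summand of $\TN$, and Theorem \ref{thm:criterion} applies.

(1) and (3). By Lemma \ref{lm:auto} and (2), it remains to construct a presentation when the link is orientable. By Proposition \ref{prop:top}, $\TN$ is the fiber of $(\beta_o,0)\colon\Pi(D)\to P_o\oplus T^2$. By Lemma \ref{lm:cells}, this map has the shape \eqref{eq:mumford}.

We must check that $\mu$ lifts $A$. The projection $P_o\to T^{\oplus I}$ induces a split injection of $\ZZ^I$ into $H^{2,1}(P_o)=H^{2,1}(P)=\ZZ^I$, hence a bijection. After composing it with an element of $\mathrm{GL}_I(\ZZ)$, we may assume that its $j$-th component represents the class of $D_j$. The summand $T$ of $\Pi(D_i)$ induces a surjection $\Pic(D_i)\to\ZZ$. As $\Pic^0(D_i)$ is divisible, this is the degree up to sign, and we adjust the sign. The rank of the entry of $\mu$ from the $i$-th to the $j$-th summand is then $\deg\cO(D_j)|_{D_i}=D_i\cdot D_j$.
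\end{proof}

\subsection{Non-orientable links}
\begin{ex}\label{ex:conics}
In $\PP^2_{\mathbb Q}$ let $D_1$ and $D_2$ be the conics $x^2+y^2=2z^2$ and $x^2+2y^2=3z^2$. They form a rational configuration with nodes $(\pm1:\pm1:1)$. Each $\cO(D_i)$ is a square, so the link is orientable only if $\cO(1)|_D\cong\mathcal M^{\otimes2}$ for some $\mathcal M$. Suppose so.

The tangent lines at $(1:1:1)$ are $\ell_1=x+y-2z$ and $\ell_2=x+2y-3z$. Since $\ell_i|_{D_i}$ has a double zero, it is a constant times the square of a section of $\mathcal M|_{D_i}$. Thus $\ell_1/\ell_2$ has the same square class at the three other nodes. But its values at $(-1:1:1)$ and $(1:-1:1)$ are $1$ and $1/2$.

The link is therefore not orientable. The homotopy type at infinity of $\PP^2_{\mathbb Q}-D$ has no summand $\un(2)[3]$ and no Mumford presentation. It is still computed by Theorem \ref{thm:matrix}.
\end{ex}

\begin{ex}\label{ex:lines}
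Let $k'/k$ be a separable quadratic extension. Blow up the common point of two conjugate lines in $\PP^2_k$. Let $D_1$ be the exceptional curve and $D_2\cong\PP^1_{k'}$ the proper transform of the pair. Take degrees over $k$ on $D_1$ and over $k'$ on $D_2$. Then $\omega_X$, $\cO(D_1)$ and $\cO(D_2)$ have bidegrees $(-1,-2)$, $(-1,1)$ and $(2,0)$. So the link is not orientable, although $D_{k'}$ is a rational tree.
\end{ex}

\section{Punctured tubular neighborhoods of trees}

\subsection{Witt cohomology of the link}
\begin{num}\label{num:rooted}
In this subsection $(X,D)$ is a log-pair such that $D_{k^s}$ is a rational tree and $D$ has a $k$-rational node $o$. Let $k_i=\cO(D_i)$ and $K=\prod_ik_i$.

Each geometric component has a unique node leading towards $o$; for the two components through $o$, it is $o$ itself. This assignment is Galois equivariant. It gives a $k_i$-rational node $o_i\in D_i$, so $D_i-o_i\cong\Aff^1_{k_i}$. Every other node of $D_i$ is $o_l$ for a unique index $l$, which we call a \emph{child} of $i$.

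Let $\mathbf W=\mathbf K^{MW}_*[\eta^{-1}]$ be the spectrum representing Witt sheaf cohomology, and put $\W^n(F)=\Hom(\un,\mathbf W\otimes F[n])$. If $F$ is a finite sum of objects $\HH(k')\otimes G^m$ with $k'/k$ finite separable, then $\W^0(F)=\KK_*(F)/(\eta-1)$ and $\W^n(F)=0$ for $n\neq0$. Write $\W(Y)=\W^0(\HH(Y))$. By Lemma \ref{lm:line} and Theorem \ref{thm:glue} with $S=E$, the modules $\W^0(\TN^\vee)$ and $\W^1(\TN^\vee)$ are the kernel and cokernel of
\[
d\colon\bigoplus_i\W(N_i^\circ)\to\bigoplus_{x\in E}\W(\TT_x).
\]
\end{num}

\begin{num}\label{num:types}
The $\W(\kappa(x))$-module $\W(\TT_x)$ is free on $1,\qf y,\qf z,\qf{yz}$. A \emph{type} at $x$ is a nontrivial class of monomials $cy^mz^n$ modulo constants and squares. There are three types, $y$, $z$ and $yz$. For a type $\chi$, let $M(\chi)\subset\W(\TT_x)$ be the submodule spanned by $1$ and $\qf\chi$.

We define a type $\chi_i$ at $o_i$ by induction from the leaves. Name the parameters at the nodes of $D_i$ so that $y$ is an equation of $D_i$. Let $J_i$ be the set of children $l$ with $\chi_l=z$. Choose a coordinate $t$ on $D_i$ with pole $o_i$. Choose a fiber coordinate $f$ on $N_i^\circ$ whose leading term at $o_l$ has type $\chi_l$ for every child $l\notin J_i$. To find one, multiply a fiber coordinate over $D_i-o_i$ by the minimal polynomials of the nodes $o_l$ with $\chi_l=yz$. Put
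\[
\chi_i=\begin{cases}\text{the type of }\lt_{o_i}(f)&\text{if }J_i=\emptyset,\\ \text{the type of }\lt_{o_i}(t)&\text{if }J_i\neq\emptyset.\end{cases}
\]
When $J_i=\emptyset$, two choices of $f$ differ by a constant times a square. So $\chi_i$ is well defined. The construction commutes with separable extension of $k$.

Finally, put $r_i=\max(\#J_i-1,0)$. Put $\delta=2$ if the two components through $o$ define the same type there, and $\delta=1$ otherwise.
\end{num}

\begin{lm}\label{lm:witt}
Assume that $k_l=k_i$ whenever $l\in J_i$. Then the $\W(k)$-module $\W^1(\TN^\vee)$ has a finite filtration with quotients $\W(k)^{\oplus\delta}$ and $\W(k_i)^{\oplus r_i}$, $i\in I$. If all $r_i$ vanish, then $\W^0(\TN^\vee)\cong\W(k)^{\oplus\delta}$.
\end{lm}
\begin{proof}
Call the \emph{branch} of $i$ the set consisting of $i$ and its descendants. Let $H^0_i$ and $H^1_i$ be the kernel and cokernel of the part of $d$ that involves the components of this branch and the nodes between them. We prove the following by induction from the leaves.
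\begin{enumerate}
\item[(a)] The module $H_i^1$ is filtered by the $\W(k_j)^{\oplus r_j}$, for $j$ in the branch.
\item[(b)] The map $\spz_{i,o_i}$ sends $H_i^0$ onto $M(\chi_i)$. It is injective on $H_i^0$ if $r_j=0$ throughout the branch.
\end{enumerate}
Consider the map induced by specialization at the children,
\[
\rho\colon\W(N_i^\circ)\to\bigoplus_l\W(\TT_{o_l})/M(\chi_l).
\]
By (b) for the children, there is an exact sequence $0\to\coker\rho\to H_i^1\to\bigoplus_lH_l^1\to0$. Moreover $H^0_i$ maps onto $\ker\rho$, bijectively if $r_j=0$ for all descendants $j$.

Write an element of $\W(N_i^\circ)$ as $\alpha+\qf f\alpha'$ with $\alpha,\alpha'\in\W(D_i^\circ)$. The specialization of $\alpha$ at $o_l$ has the form $s_l\alpha+\qf z\partial_l\alpha$, where $\partial_l$ is the residue of Lemma \ref{lm:line}. Use the basis $1,\qf z,\qf{\lt f},\qf{z\lt f}$ of $\W(\TT_{o_l})$. The $l$-th component of $\rho$ is then
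\[
(\partial_l\alpha,\ \partial_l\alpha')\quad\text{if }l\notin J_i,\qquad\qquad(s_l\alpha',\ \partial_l\alpha')\quad\text{if }l\in J_i .
\]
By Lemma \ref{lm:line}, the residues that occur here can be prescribed arbitrarily. They all vanish if and only if $\alpha'\in\W(k_i)$ and $\alpha$ lies in the free $\W(k_i)$-module on $1$ and the $\qf{t-t(o_l)}$, $l\in J_i$. On such elements the remaining components of $\rho$ send $\alpha'$ diagonally to $\W(k_i)^{J_i}$. Hence $\coker\rho\cong\W(k_i)^{\oplus r_i}$, which proves (a).

If $J_i=\emptyset$, then $\ker\rho$ is free on $1,\qf f$. Otherwise it is free on $1$ and the $\qf{t-t(o_l)}$, $l\in J_i$, and each of the latter specializes at $o_i$ to $\qf{\lt t}$. This proves (b).

For the two components $D_i,D_j$ through $o$, we have an exact sequence
\[
0\to\W^0(\TN^\vee)\to H_i^0\oplus H_j^0\to\W(\TT_o)\to\W^1(\TN^\vee)\to H_i^1\oplus H_j^1\to0 .
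\]
Both $M(\chi_i)\cap M(\chi_j)$ and $\W(\TT_o)/(M(\chi_i)+M(\chi_j))$ are free of rank $\delta$. The lemma follows.
\end{proof}

\begin{lm}\label{lm:nu}
In the setting of \ref{num:rooted}, assume that the link is orientable. Then there is an endomorphism $\nu$ of $\HH(K)$ such that
\[
\TN^\vee\simeq\un\oplus\big(\fib(\nu)\otimes G^{-1}\big)\oplus G^{-2}[-1].
\]
For any such decomposition, let $\nu_{\W}$ and $\nu_\ZZ$ be the induced endomorphisms of $\W(K)$ and of $H^{0,0}(K)=\ZZ^I$. Then
\[
\W^0(\TN^\vee)\cong\W(k)\oplus\ker\nu_{\W},\qquad\W^1(\TN^\vee)\cong\W(k)\oplus\coker\nu_{\W},\qquad H^{2,1}(\TN)\cong\coker\nu_\ZZ .
\]
\end{lm}
\begin{proof}
Build $D$ from $o$ by adding one component at a time, each before its children. The successive complements are the affine lines $D_i-o_i$. By localization, both $\Pi(D)/o$ and $P_o$ are iterated extensions of the objects $\Pi(k_i)\otimes T$. These extensions split by (F1). So $\beta_o$ is a map $\un\oplus(\Pi(K)\otimes T)\to\Pi(K)\otimes T$, and it vanishes on $\un$ by (F1). Now dualize Proposition \ref{prop:top}. The three formulas follow from the long exact sequences of $\fib(\nu)$.
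\end{proof}

\subsection{Classification of rational trees}
\begin{lm}\label{lm:smith}
Let $\nu\in\mathrm M_n(\GW(k))$, with images $\nu_\ZZ$ over $\ZZ$ and $\nu_{\W}$ over $\W(k)$. Let $d_1\mid d_2\mid\dots\mid d_n$ be the invariant factors of $\nu_\ZZ$. If $\coker\nu_{\W}$ is stably free, then $B\nu B'=\diag((d_1)_\epsilon,\dots,(d_n)_\epsilon)$ for some $B,B'\in\mathrm{GL}_n(\GW(k))$.
\end{lm}
\begin{proof}
After multiplying by integer matrices, we may assume $\nu_\ZZ=\diag(d_l)$. Let $r$ be the number of odd $d_l$, and let $\Delta=\diag(1,\dots,1,0,\dots,0)$ with $r$ ones.

The ring $\W(k)$ is integral over $\ZZ$, so it is a filtered union of noetherian rings of dimension at most $1$. Its finitely generated stably free modules are therefore free: in rank at least $2$ by Bass' cancellation theorem \cite{Bass}, and in rank $1$ by taking determinants. The cokernel of $\nu_{\W}$ is stably free, hence so are its image and kernel, and all three are free. It follows that $R\nu_{\W}R'=\Delta$ for some $R,R'\in\mathrm{GL}_n(\W(k))$; the number of ones is read off by reducing to $\FF_2$.

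Over $\FF_2$ we have $\bar R\Delta\bar R'=\Delta$. This means that, in blocks of sizes $r$ and $n-r$,
\[
\bar R=\begin{pmatrix}R_1&R_2\\0&R_3\end{pmatrix},\qquad\bar R'^{-1}=\begin{pmatrix}R_1&0\\R_4&R_5\end{pmatrix}.
\]
Since $\mathrm{GL}_m(\ZZ)\to\mathrm{GL}_m(\FF_2)$ is onto, we can lift the blocks to get $R_0,R_0'\in\mathrm{GL}_n(\ZZ)$ that reduce to $\bar R,\bar R'$ and satisfy $R_0\Delta R_0'=\Delta$. Replace $R$ by $R_0^{-1}R$ and $R'$ by $R'R_0'^{-1}$. Now $R$ and $R'$ reduce to the identity.

Then $B=(1,R)$ and $B'=(1,R')$ are invertible over $\GW(k)=\ZZ\times_{\FF_2}\W(k)$. We have $B\nu B'=(\diag(d_l),\Delta)$, which is $\diag((d_l)_\epsilon)$.
\end{proof}

We write $\un/d_\epsilon$ for the cofiber of $d_\epsilon\colon\un\to\un$. It is zero for $d=1$ and is $\un\oplus\un[1]$ for $d=0$.

\begin{thm}\label{thm:trees}
Let $D$ be a rational tree on a smooth surface $X$ over any field $k$. Let $d_1,\dots,d_n\geq0$ be the invariant factors of its intersection matrix $A$. Then
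\[
\TN^\times_k(X,D)\simeq\un\oplus\bigoplus_{l=1}^n\big(\un/(d_l)_\epsilon\big)(1)[1]\oplus\un(2)[3]\quad\text{in }\SH(k).
\]
Two rational trees have isomorphic links if and only if the cokernels of their intersection matrices are isomorphic.
\end{thm}
\begin{proof}
By Lemma \ref{lm:coh}, $\coker A\cong H^{2,1}(\TN)$ is an invariant of the link. The right-hand side of the formula depends only on this group. So the second assertion follows from the first. By (F4), we may blow up a rational point of $D$ and assume that $D$ has a node.

The link is orientable by Lemma \ref{lm:auto}, so Lemma \ref{lm:nu} gives a matrix $\nu$ over $\GW(k)$ with $\coker\nu_\ZZ\cong\coker A$. All $k_i$ equal $k$, so $\W^1(\TN^\vee)$ is free by Lemma \ref{lm:witt}. Thus $\coker\nu_{\W}$ is stably free. By Lemma \ref{lm:smith}, $\fib(\nu)\simeq\bigoplus_l\fib((d_l)_\epsilon)$. Dualizing gives the formula.
\end{proof}

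Example \ref{ex:lines} shows that the formula can fail for a divisor that is a rational tree only geometrically.

\subsection{Recognizing the sphere}
\begin{thm}\label{thm:sphere}
For a log-pair $(X,D)$ over any field $k$, the following are equivalent.
\begin{enumerate}
\item $\TN^\times_k(X,D)\simeq\un\oplus\un(2)[3]$ in $\SH(k)$.
\item $D_{k^s}$ is a rational tree whose intersection matrix $\bar A$ has determinant $\pm1$.
\end{enumerate}
\end{thm}
\begin{proof}
Assume (1). The link commutes with separable extension of $k$, so we may take $k=k^s$. The link of a disjoint union is a direct sum, so $H^{0,0}(\TN)=\ZZ$ shows that $D$ remains connected. Since $H^{2,1}(\TN)=0$, Lemma \ref{lm:coh} shows that $H^{2,1}(\Pi(D))$ is finitely generated. The same is then true of its subgroup $H^1(\Gamma,k^\times)$ and of its quotients $\Pic(D_i)$. Over a separably closed field, $k^\times$ and every nonzero Jacobian have infinite torsion. So $D$ is a rational tree, and $\coker\bar A=H^{2,1}(\TN)=0$.

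Assume (2). We first reduce to the setting of \ref{num:rooted}. The Galois group fixes the center of the geometric dual tree, which is an edge or a vertex. A fixed edge is a rational node. A fixed vertex is a curve $D_0$ of genus zero over $k$. As $\bar A$ is invertible, there is a unique divisor supported on $D_{k^s}$ of degree $1$ on $D_0$ and of degree $0$ on the other components. It is Galois invariant, so $D_0\cong\PP^1_k$. Blowing up a rational point of $D_0$ creates a rational node, and preserves both (2) and the link.

Because $\kappa(o_i)=k_i$, the map $\bigoplus_ik_i^\times\to\bigoplus_x\kappa(x)^\times$ is onto. So the degrees over the fields $k_i$ identify both $\Pic(D)$ and $H^{2,1}(\Pi(D))$ with $\ZZ^I$. The map $C\mapsto\cO(C)|_D$ becomes the restriction of $\bar A$ to Galois invariant vectors, and is bijective. Hence the link is orientable and $H^{2,1}(\TN)=0$. Let $\nu$ be as in Lemma \ref{lm:nu}. Then $\nu_\ZZ$ is surjective, hence bijective. We must show that $\nu$ is invertible.

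Over $k^s$, Theorem \ref{thm:trees} shows that $\W^1(\TN^\vee)$ is free of rank one. By Lemma \ref{lm:witt} over $k^s$, we get $\delta=1$, and each geometric set $J_i$ has at most one element. The types commute with extension of scalars. So over $k$ we have $\delta=1$, and each $J_i$ is empty or consists of one index $l$ with $k_l=k_i$. Lemma \ref{lm:witt} now applies over $k$ and gives
\[
\W(k)\oplus\ker\nu_{\W}\cong\W(k)\cong\W(k)\oplus\coker\nu_{\W}.
\]
A surjective endomorphism of the module $\W(k)$ is injective, so $\nu_{\W}$ is bijective.

The map $\nu$ acts $\GW(k)$-linearly on $\GW(K)=\Hom(\un,\HH(K))$, and so on the exact sequence
\[
0\to h\GW(K)\to\GW(K)\to\W(K)\to0 .
\]
Since $h\alpha=\mathrm{rank}(\alpha)h$, it acts on $h\GW(K)\cong\ZZ^I$ by $\nu_\ZZ$. Therefore $\nu$ is bijective on $\Hom(\un,\HH(K))$.

The same argument applies to the base change of $\nu$ to any finite separable extension $k'$. Hence $\nu$ is bijective on $\Hom(\Pi(k'),\HH(K))$. As $\HH(K)\simeq\bigoplus_i\Pi(k_i)$, it follows that $\nu$ is invertible.
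\end{proof}

\subsection{Surface singularities and other examples}
Let $Y$ be a normal surface over a perfect field and let $y\in Y(k)$. By (F4), the stable motivic link $\TN_k^\times(Y,y)$ is the link of the exceptional divisor of any resolution that is a log-pair.

\begin{cor}
\begin{enumerate}
\item Let $k\subset\mathbb C$. Then $\TN^\times_k(Y,y)\simeq\TN^\times_k(\Aff^2,0)$ in $\SH(k)$ if and only if the topological link of $y$ in $Y(\mathbb C)$ is an integral homology sphere.
\item Let $k$ be algebraically closed. Two rational surface singularities have isomorphic stable motivic links if and only if their complete local rings have isomorphic class groups.
\end{enumerate}
\end{cor}
\begin{proof}
The first homology of the topological link is the sum of $\coker\bar A$ and a free group of rank $b_1+2\sum_ig_i$, where $b_1$ is the first Betti number of the geometric dual graph and the $g_i$ are the genera of the geometric components (cf.\ \cite{Mum}). So (1) follows from Theorem \ref{thm:sphere}. For a rational singularity, the exceptional divisor is a rational tree and $\coker A$ is the class group of the complete local ring \cite[\S17]{Lip}. So (2) follows from Theorem \ref{thm:trees}.
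\end{proof}

\begin{ex}
For toric singularities and split Du Val singularities over any field, Theorem \ref{thm:trees} gives $\TN\simeq\un\oplus M(1)[1]\oplus\un(2)[3]$ with $M$ as follows.
\[
\begin{array}{|l|l|l|}
\hline
\text{Singularity}&\coker A&M\\ \hline
\frac1n(1,q),\text{ including }A_{n-1}&\ZZ/n&\un/n_\epsilon\\
D_{2m}&(\ZZ/2)^2&\un/h\oplus\un/h\\
D_{2m+1}&\ZZ/4&\un/2h\\
E_6&\ZZ/3&\un/(h+1)\\
E_7&\ZZ/2&\un/h\\
E_8&0&0\\ \hline
\end{array}
\]
The link of $\frac1n(1,q)$ does not depend on $q$. The Du Val entries agree with \cite[Table 1]{DDO} up to units of $\GW(k)$, except for $D_{2m}$. That table lists one copy of $\un/h$ there, whereas $H^{2,1}(\TN)=(\ZZ/2)^2$ requires two.
\end{ex}

\begin{ex}
Ramanujam's surface has a boundary that is a unimodular rational tree containing curves of odd self-intersection. Its motive at infinity is computed in \cite[\S5.4]{DDO}. Theorem \ref{thm:trees} lifts that computation to $\SH(k)$: its stable homotopy type at infinity is $\un\oplus\un(2)[3]$.
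\end{ex}

\begin{thebibliography}{99}
\bibitem{Ay} J.~Ayoub, \emph{Les six op\'erations de Grothendieck et le formalisme des cycles \'evanescents dans le monde motivique I, II}, Ast\'erisque 314, 315 (2007).
\bibitem{Bass} H.~Bass, \emph{K-theory and stable algebra}, Publ. Math. IH\'ES 22 (1964), 5--60.
\bibitem{CD} D.-C.~Cisinski and F.~D\'eglise, \emph{Triangulated categories of mixed motives}, Springer, 2019.
\bibitem{Del} P.~Deligne, \emph{Le groupe fondamental de la droite projective moins trois points}, in Galois groups over $\mathbb Q$, MSRI Publ. 16, Springer, 1989, 79--297.
\bibitem{DDO} A.~Dubouloz, F.~D\'eglise and P.~A.~{\O}stv{\ae}r, \emph{Punctured tubular neighborhoods and stable homotopy at infinity}, arXiv:2206.01564 (numbering of the revised version).
\bibitem{DPP} C.~Dupont, E.~Panzer and B.~Pym, \emph{Logarithmic morphisms, tangential basepoints, and little disks}, arXiv:2408.13108.
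\bibitem{Lev} M.~Levine, \emph{Motivic tubular neighborhoods}, Doc. Math. 12 (2007), 71--146.
\bibitem{Lip} J.~Lipman, \emph{Rational singularities, with applications to algebraic surfaces and unique factorization}, Publ. Math. IH\'ES 36 (1969), 195--279.
\bibitem{Liu} H.~Liu, \emph{On the splitting of surfaces in motivic stable homotopy category}, arXiv:2406.11922.
\bibitem{LP} H.~Liu and K.~Peng, \emph{Cellular $\mathbb A^1$-homology of smooth toric varieties}, arXiv:2505.04520.
\bibitem{Mor1} F.~Morel, \emph{The stable $\mathbb A^1$-connectivity theorems}, K-Theory 35 (2005), 1--68.
\bibitem{Mor2} F.~Morel, \emph{$\mathbb A^1$-algebraic topology over a field}, Lecture Notes in Math. 2052, Springer, 2012.
\bibitem{MS} F.~Morel and A.~Sawant, \emph{Cellular $\mathbb A^1$-homology and the motivic version of Matsumoto's theorem}, arXiv:2007.14770.
\bibitem{Mum} D.~Mumford, \emph{The topology of normal singularities of an algebraic surface and a criterion for simplicity}, Publ. Math. IH\'ES 9 (1961), 5--22.
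\bibitem{Ron} O.~R\"ondigs, \emph{Theta characteristics and stable homotopy types of curves}, Q. J. Math. 61 (2010), 351--362.
\bibitem{Shu} G.~Shuklin, \emph{A Voevodsky motive associated to a log scheme}, arXiv:2209.03720.
\end{thebibliography}

\end{document}
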